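\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Aut{{\sf Aut}}
\newcommand\Sym{{\sf Sym}}
\newcommand\Alt{{\sf Alt}}
\newcommand\Stab{{\sf Stab}}
\newcommand\PSL{{\sf PSL}}
\newcommand\PSU{{\sf PSU}}
\newcommand\PGL{{\sf PGL}}
\newcommand\dist{{\sf d}}
\newcommand\C{{\bf C}}
\newcommand\N{{\bf N}}
\newcommand\Z{\mathbb Z}
\newcommand\cT{\mathcal T}
\newcommand\cG{\mathcal G}
\newcommand\cA{\mathcal A}
\newcommand\Ga{\Gamma}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\Wr{\mathbin{\rm wr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

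\title{Biquasiprimitive $2$-arc transitive graphs\\ with a prescribed amalgam or socle factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Devillers, Giudici, Li and Praeger asked whether the full automorphism group of a $2$-arc transitive graph can be biquasiprimitive while its bipartition-preserving subgroup is quasiprimitive on neither half. We show that this happens for every $2$-arc transitive amalgam of every valency $d\geq3$, with automorphism group $\Alt(n)\Wr C_2$ for all large $n$. We also determine, for each $d$, the simple groups that occur in the socle of such an automorphism group: they are all the nonabelian simple groups, except that $\PSL(2,q)$ does not occur when $d=3$.
\end{abstract}

\section{Introduction}

Praeger's normal quotient method \cite{quasi} reduces many questions on finite $2$-arc transitive graphs to two basic cases. In the first, the group is \emph{quasiprimitive} on vertices, meaning that each nontrivial normal subgroup is transitive. In the second it is \emph{biquasiprimitive}: each nontrivial normal subgroup has at most two orbits, and one of them has exactly two. The graph is then bipartite, and the group $G$ has a subgroup $G^+$ of index two preserving both halves.

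The structure theory in \cite{bqp} allows $G^+$ to fail to be quasiprimitive on the halves. Let us call a pair $(\Ga,G)$ \emph{split} if $\Ga$ is a finite connected bipartite $(G,2)$-arc transitive graph of valency at least $3$, the group $G$ is biquasiprimitive on vertices, and $G^+$ is quasiprimitive on neither half. We call the graph $\Ga$ \emph{split} if $(\Ga,\Aut(\Ga))$ is split.

Devillers, Giudici, Li and Praeger \cite[Theorem 1.1]{DGLP} constructed infinitely many split pairs. In all of them the valency is $3$, the vertex stabiliser is $S_3$, and $G=\PSL(2,2^f)\Wr C_2$. None of their graphs is split, and they asked whether a split graph exists \cite[Question 1.3]{DGLP}. We know of no earlier answer. Our main result is that split graphs exist with every possible local structure. The \emph{amalgam} of an arc-transitive group $G$ is the triple $(G_v,G_{\{u,v\}},G_{uv})$ of stabilisers, with its two inclusions, where $\{u,v\}$ is an edge.

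\begin{theorem}\label{thm:amalgam}
Let $\Sigma$ be a finite connected $(H,2)$-arc transitive graph of valency $d\geq3$. For every sufficiently large $n$ there is a split graph $\Ga$ of valency $d$ such that $G=\Aut(\Ga)$ has the same amalgam as $H$, and
\[
G\cong\Alt(n)\Wr C_2,\qquad G^+\cong\Alt(n)\times\Alt(n).
\]
\end{theorem}

A graph is \emph{$s$-transitive} if it is $s$-arc transitive but not $(s+1)$-arc transitive.

\begin{corollary}\label{cor:ds}
Let $d\geq 3$ and $s\geq2$. If there is any finite connected $s$-transitive graph of valency $d$, then there are infinitely many split ones. In particular this holds for $s=2,3$ and all $d$; for $s=4$ and $d-1$ a prime power; for $s=5$ and $d-1$ a power of $2$; and for $s=7$ and $d-1$ a power of $3$.
\end{corollary}

The automorphism group of a split graph has socle $T^{2k}$ for a simple group $T$ (Lemma~\ref{lem:socle}). For each amalgam we find all possible actions on the $2k$ factors, and it follows that every $k\geq1$ occurs (Theorem~\ref{thm:top}). Our second result finds all possibilities for $T$ in each valency.

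\begin{theorem}\label{thm:simple}
Let $d\geq3$ and let $T$ be a finite simple group. There is a split graph $\Ga$ of valency $d$ such that the socle of $\Aut(\Ga)$ is a direct power of $T$ if and only if $T$ is nonabelian and either $d\geq4$ or $T$ is not isomorphic to any $\PSL(2,q)$.
\end{theorem}

Thus the extra automorphisms found in \cite[Theorem 1.2]{DGLP} are forced by the choice of valency $3$ and of $\PSL(2,q)$, and no other choice of a valency and a nonabelian simple group forces them.

Theorem~\ref{thm:amalgam} comes from Construction~\ref{cons:alt}, which uses the alternating quotients built in Section~\ref{sec:alt}. There we adapt Higman's method of joining coset diagrams (see \cite{Conder}) and, like Wilton \cite{Wilton}, finish with Jordan's theorem on minimal degrees. Alternating quotients of particular amalgams were known, for example from the work of Conder and Walker \cite{CW}. Graphs whose full automorphism group has a prescribed amalgam were obtained by Poto\v cnik and Spiga \cite{PS}, and in greater generality by Spiga \cite{Spiga}. Those graphs are regular covers, so they are not basic, but \cite{PS} is one of our tools.

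Theorem~\ref{thm:simple} comes from Construction~\ref{cons:simple}, a bipartite relative of Baddeley's twisted wreath construction \cite{Baddeley}, and from Proposition~\ref{prop:none}. The construction needs certain small subsets of $T$, which we find in Section~\ref{sec:subsets} using a theorem of Leemans and Liebeck \cite{LL}. Both theorems depend on the classification of finite simple groups, through the results quoted.

We do not determine which amalgams and which simple groups can occur together.

\begin{question}
For a fixed amalgam, can $\Alt(n)$ in Theorem~\ref{thm:amalgam} be replaced by every simple classical group of sufficiently large dimension?
\end{question}

\section{Preliminaries on graphs and trees}\label{sec:prelim}

Graphs are simple unless we say otherwise, and groups act on the right. We write $\Ga(v)$ for the set of neighbours of $v$, and $G_v^{[1]}$ for the kernel of $G_v$ on $\Ga(v)$. For an edge $\{u,v\}$ put $G_{uv}^{[1]}=G_u^{[1]}\cap G_v^{[1]}$. We use the following known results.

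\begin{theorem}\label{thm:stab}
Let $\Ga$ be a finite connected $(G,2)$-arc transitive graph of valency $d\geq3$.
\begin{itemize}
\item[(a)] {\rm (Trofimov and Weiss; see \cite[Section 6]{PSV})} $|G_v|\leq c(d)$ for a constant $c(d)$.
\item[(b)] {\rm (Thompson and Wielandt; see \cite{Gardiner})} $G_{uv}^{[1]}$ is a $p$-group for some prime $p$.
\item[(c)] If $d=3$ then $G_v$ is $S_3$, $S_3\times C_2$, $S_4$ or $S_4\times C_2$ {\rm\cite{DjoMil}}. If $d=4$ then $|G_v|\leq11664$ {\rm\cite{Pot}}. If $d=5$ then $|G_v|\leq23040$ {\rm\cite{GF}}.
\end{itemize}
\end{theorem}

Let $\cT$ be the $d$-regular tree, with distance function $\dist$ and a fixed edge $e=\{u,v\}$. We recall some covering theory (see \cite{Serre,PS}). A finite connected graph $\Ga$ of valency $d$ is a quotient $\cT/N$, where $N$ is a nonabelian free group of finite rank acting freely, and $\Aut(\Ga)=\N_{\Aut(\cT)}(N)/N$. The preimage $\cG$ of $G\leq\Aut(\Ga)$ is the \emph{lift} of $G$. It is $s$-arc transitive exactly when $G$ is, and then the two groups have the same amalgam.

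Call a nonidentity automorphism $g$ of $\cT$ \emph{short} if $\dist(u,u^g)\leq2$. The group $N$ above has no short elements. Conversely, let $\cG\leq\Aut(\cT)$ be vertex-transitive, and let $N$ be a normal subgroup of finite index with no short elements. Then $\cT/N$ is a finite connected graph of valency $d$, and $\cG/N$ acts faithfully on it with lift $\cG$.

\begin{lemma}\label{lem:easy}
\begin{itemize}
\item[(a)] Let $\Ga$ be connected and bipartite, and let $M\leq\Aut(\Ga)$ be regular on both halves. Then the stabiliser of $v$ in $\N_{\Aut(\Ga)}(M)$ is faithful on $\Ga(v)$.
\item[(b)] Let $G\leq Y$ be finite groups, where $G$ has a unique minimal normal subgroup $M$ and $M$ is nonabelian. If $G$ has nontrivial core in $Y$, then $M\lhd Y$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Each vertex lies on exactly one edge from each $M$-orbit on edges. An element of the normaliser fixing $v$ and its neighbours preserves all these orbits, so is trivial by connectivity.

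(b) The core contains $M$, and has socle $M$ because $\C_G(M)=1$.
\end{proof}

The next lemma is a form of \cite[Theorem 1.1(c)(i)]{bqp} for full automorphism groups.

\begin{lemma}\label{lem:socle}
Let $\Ga$ be a split graph and $G=\Aut(\Ga)$. Then $G$ has a unique minimal normal subgroup $M$, whose orbits are the two halves. Moreover $M\cong T^{2k}$ with $T$ nonabelian simple, and no element of $G\setminus G^+$ normalises a simple direct factor of $M$.
\end{lemma}
\begin{proof}
A nontrivial normal subgroup of $G$ contained in $G^+$ is transitive on both halves. If the kernels of $G^+$ on the two halves were nontrivial, this would apply to their product. Then $\Ga$ would be complete bipartite and $G^+$ would be $2$-transitive on each half. So $G^+$ is faithful on each half.

Let $R$ be a minimal normal subgroup of $G^+$ that is intransitive on one half, and let $g\in G\setminus G^+$. Then $R^g\neq R$, and $M=R\times R^g$ is transitive on both halves. Suppose $M$ is abelian. Then it is regular on both halves, and $u^m\mapsto v^{m^{-1}}$, $v^m\mapsto u^{m^{-1}}$ ($m\in M$) defines an element of $G\setminus G^+$. This element inverts $M$ and so normalises $R$, a contradiction. Hence $M\cong T^{2k}$ is a nonabelian minimal normal subgroup of $G$, and the last assertion holds.

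Finally, $C=\C_G(M)$ lies in $G^+$. If $C\neq1$, then $M$ and $C$ are regular on each half and $(M\times C)_v\cong T^{2k}$ is normal in $G_v$. But $G_v$ is faithful and $2$-transitive on $\Ga(v)$ by Lemma~\ref{lem:easy}(a), so its socle is abelian or simple by Burnside's theorem. Hence $C=1$, which gives uniqueness.
\end{proof}

\section{Alternating quotients}\label{sec:alt}

In this section $\cG$ is the lift of an arc-transitive group of automorphisms of a finite connected graph $\cT/N_0$. We fix a subgroup $F$ of finite index in $\cG^+$ and a positive integer $c$. Let $\mathcal Y$ be the set of groups $Y$ with $F<Y\leq\Aut(\cT)$ and $|Y:F|\leq c$.

\begin{proposition}\label{prop:alt}
For all sufficiently large $n$ there is an epimorphism $\psi:F\to\Alt(n)$ such that
\begin{itemize}
\item[(a)] for no $Y\in\mathcal Y$ does $\psi$ extend to a homomorphism $Y\to\Sym(n)$, and
\item[(b)] $\ker\psi$ has no short elements.
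\end{itemize}
\end{proposition}

We need the following result of Poto\v cnik and Spiga \cite[Theorem 6 and the corollary following it]{PS}. Let $\Delta$ be a finite connected vertex-transitive graph of valency at least $3$. Then $\Aut(\Delta)$ is faithful on $H_1(\Delta;\Z)$. Moreover, for each $H\leq\Aut(\Delta)$ and each prime $\ell$, there is a finite connected regular cover of $\Delta$, with covering group an $\ell$-group, along which exactly the elements of $H$ lift. The Sylow argument below is also from \cite{PS}.

\begin{lemma}\label{lem:P}
There are subgroups $P\leq U\leq F\cap N_0$ of finite index, with $U\lhd\cG$ and $P\lhd F$, and an epimorphism $\lambda:P\to\Z$, with the following properties.
\begin{itemize}
\item[(a)] $U$ is free of rank $\rho\geq3$, the group $F/U$ is faithful on $U/U'$, and $F/P$ has noncyclic Sylow $2$-subgroups.
\item[(b)] For each $Y\in\mathcal Y$ there are $w\in\ker\lambda$ and $y\in Y$ with $w^y\in F\setminus P$.
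\end{itemize}
\end{lemma}
\begin{proof}
For $Y\in\mathcal Y$ let $J_Y$ be the core of $F\cap N_0$ in $Y$. It has bounded index in the finitely generated group $F$, so there are finitely many possibilities for it. Each has finite index in its normaliser in $\Aut(\cT)$. Hence $\mathcal Y$ is finite.

Take a normal subgroup of finite index in $\cG$ contained in $F\cap N_0$ and in every $J_Y$. Repeatedly passing to the subgroup generated by squares, we obtain such a subgroup $U$ of rank at least $|\mathcal Y|+3$ for which $F/U$ contains $C_2\times C_2$. Apply the result above to $\Delta=\cT/U$ and $H=F/U$, with $\ell>c|F:U|$. We obtain $P\lhd U$ such that $U/P$ is an $\ell$-group and $F$ is exactly the group of automorphisms of $\cT$ normalising both $U$ and $P$. As $H_1(\Delta;\Z)=U/U'$, part (a) holds.

Suppose that $Y\in\mathcal Y$ normalises $P$. Then $U/P$ is a Sylow $\ell$-subgroup of $Y/P$ of index less than $\ell$, so is normal. This gives $Y=F$, a contradiction. Hence there are $w_Y\in P$ and $y\in Y$ with $w_Y^y\notin P$, while $w_Y^y\in J_Y\leq F$. Since $P$ has rank greater than $|\mathcal Y|$, some epimorphism $P\to\Z$ kills every $w_Y$.
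\end{proof}

Put $h=|F:P|$, an even number. For a finite $F$-set $\Omega$, the group $F$ acts diagonally on the forest $\cT\times\Omega$. The quotient is a finite multigraph, which is connected exactly when $\Omega$ is transitive. Call $x\in\Omega$ a \emph{handle} if its stabiliser in $F_e$ is trivial and the image of the edge $e\times\{x\}$ is not a bridge of the quotient.

\begin{lemma}\label{lem:join}
Let $\varphi:F\to\Alt(\Omega)$ be an action on a finite set with an odd number $a$ of orbits, each containing a handle. Then there is a transitive action $\psi:F\to\Alt(\Omega)$ such that, for all $f\in F$, the permutations $\varphi(f)$ and $\psi(f)$ differ on at most $a|F_e|\,\dist(u,u^f)$ points.
\end{lemma}
\begin{proof}
Choose handles $x_i$ ($i\in\Z/a\Z$), one in each orbit. Let $z$ send $x_i^{\varphi(f)}$ to $x_{i+1}^{\varphi(f)}$ for all $f\in F_e$, and fix all other points. Then $z$ is even, moves at most $a|F_e|$ points, and centralises $\varphi(F_e)$.

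In $\cT\times\Omega$, replace the edges lying over the $F$-orbit of $e$ by the edges
\[
\{(u^f,x^{\varphi(f)}),\,(v^f,x^{z\varphi(f)})\}\qquad(f\in F,\ x\in\Omega).
\]
Since $F_e$ fixes $u$ and $v$, and $z$ centralises $\varphi(F_e)$, there is still a perfect matching over each edge of $\cT$. So the new graph $\mathcal Z$ covers $\cT$, and each component contains exactly one vertex $(u,x)$. The diagonal action of $F$ permutes the components, and this defines an action $\psi$ on $\Omega$.

Following a component along the path from $u^f$ to $u$ shows that $\psi(f)$ is $\varphi(f)$ times a product of at most $\dist(u,u^f)$ conjugates of $z^{\pm1}$. This gives the bound, and shows that $\psi(f)$ is even. Finally, $\mathcal Z/F$ arises from the $a$ components of $(\cT\times\Omega)/F$ by deleting a non-bridge from each and joining them cyclically. It is connected, so $\psi$ is transitive.
\end{proof}

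We join $F$-sets of two kinds.

For odd $m$, let $B_m$ be the set of cosets of $\lambda^{-1}(m\Z)$ in $F$. It has $hm$ points, in $h$ blocks of size $m$ corresponding to the cosets of $P$. An element $t\in P$ acts on the block $Pf$ as translation by $\lambda(ftf^{-1})$ modulo $m$. An element of $F\setminus P$ has no fixed points.

For a prime $p\equiv1\pmod{2h}$, the normal subgroup $U/U'U^p\cong\mathbb F_p^\rho$ has a complement in $F/U'U^p$, by the Schur--Zassenhaus theorem. Let $V_p$ be the set of cosets of a complement, identified with $\mathbb F_p^\rho$. Then $F$ acts affinely, with linear part the reduction modulo $p$ of its action on $U/U'$. Since $p\nmid|U:P|$, the group $P$ induces the full translation group.

\begin{lemma}\label{lem:pieces}
The group $F$ acts by even permutations on $B_m$ and on $V_p$. Each $B_m$ has a handle, and so has $V_p$ for all sufficiently large $p$.
\end{lemma}
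\begin{proof}
On $B_m$ the group induced lies in $C_m\Wr(F/P)$. The base group has odd order, and the regular representation of $F/P$ is even because its Sylow $2$-subgroups are noncyclic. The quotient multigraph is $\cT/\lambda^{-1}(m\Z)$, which is finite, bipartite and $d$-regular, and so has no bridge. As $P$ acts freely on $\cT$, every point is a handle.

The sign of an affine permutation of $\mathbb F_p^\rho$ is a multiplicative function of its determinant. Here the determinants are $\pm1$, which are squares as $p\equiv1\pmod4$. So the action on $V_p$ is even.

The graph $\cT/U'$ is arc-transitive and is not a tree. So there is a path $e=e_1,\dots,e_L$ in $\cT$ from $u$ to $u^w$, with $w\in U'$, whose edges lie in distinct $U'$-orbits. Let $E$ be the set of nonidentity elements of $F$ that map $e$ to some $e_i$. Then $E$ is finite and disjoint from $U'$. By Lemma~\ref{lem:P}(a), for large $p$ each element of $E$ is nontrivial on $V_p$, and so fixes at most $p^{\rho-1}$ points. Hence some $x\in V_p$ is fixed by no element of $E$, and in particular has trivial stabiliser in $F_e$. As $w$ fixes $x$, the edges $e_i\times\{x\}$ project to a closed walk, and this walk uses the image of $e\times\{x\}$ exactly once. Thus $x$ is a handle.
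\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alt}]
Put $\beta(f)=(2h+3)|F_e|\,\dist(u,u^f)$. Let $t_1,\dots,t_r$ generate $P$, and let $b_0=\max_{i,i'}\beta([t_i,t_{i'}])$. Choose $t\in P$ with $\lambda(ftf^{-1})\neq0$ for all $f\in F$; this requires only that finitely many nonzero homomorphisms $P\to\Z$ do not vanish at $t$.

Fix a prime $p_0\equiv1\pmod{2h}$, larger than every $\beta(t_i)$, such that $V_{p_0}$ has a handle. Let $p>p_0$ be a sufficiently large prime with $p\equiv1\pmod{2h}$, and let $n$ be sufficiently large in terms of $p$. The constants implied by $O(\cdot)$ below are independent of $p$ and $n$.

Choose $\varepsilon\in\{0,1\}$ with $\varepsilon\equiv n\pmod2$, and $j\in\{1,\dots,2h\}$ with $j\equiv n-1-(\varepsilon+1)h\pmod{2h}$. Then $j+\varepsilon$ is odd and
\[
n=p^\rho+jp_0^\rho+\varepsilon h+hm\qquad\text{with $m$ odd.}
\]
Let $\varphi$ be the action on the disjoint union of $V_p$, $j$ copies of $V_{p_0}$, $\varepsilon$ copies of $B_1$, and $B_m$. Note that $\varphi(P)$ is abelian. As $n$ is large, all cycles of $\varphi(t)$ on $B_m$ are longer than $pb_0$. Lemmas~\ref{lem:join} and~\ref{lem:pieces} give a transitive $\psi:F\to\Alt(n)$ such that $\psi(f)$ and $\varphi(f)$ differ on at most $\beta(f)$ points. We make two observations.

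\begin{itemize}
\item[(i)] \emph{Both $\psi(t_i)^p$ and $\psi(t_i)^{p_0}$ have fixed points.} Indeed $\varphi(t_i)$ has more than $\beta(t_i)$ cycles on $V_p$, each of length dividing $p$, so one of them is a cycle of $\psi(t_i)$. The same argument applies to $p_0$.
\item[(ii)] \emph{If $D\subseteq V_p$ and $|D^{\varphi(t_i)}\setminus D|=O(1)$ for all $i$, then $D$ or $V_p\setminus D$ has size $O(p)$.} Indeed every translation is a product of at most $\rho p$ of the $\varphi(t_i)$, so $|(D+a)\setminus D|=O(p)$ for all $a\in V_p$. The average of this quantity over $a$ is $|D|\,|V_p\setminus D|/p^\rho$.
\end{itemize}

Let $\mathcal B$ be a $\psi(F)$-invariant partition with at least two blocks, on which $F$ acts primitively. Let $b\geq1$ be the block size.

\emph{Step 1: some $[t_i,t_{i'}]$ acts nontrivially on $\mathcal B$.} Otherwise $P$ induces an abelian normal subgroup of a primitive group, which is semiregular. By (i), both $t_i^p$ and $t_i^{p_0}$ then act trivially on $\mathcal B$. So $P$ acts trivially and $|\mathcal B|\leq h$. Choose a block $\Delta$ for which $D=\Delta\cap V_p$ has size at least $p^\rho/h$. Since $\psi(t_i)$ preserves $\Delta$, (ii) gives $|V_p\setminus D|=O(p)$. Hence for each $f$ in a fixed finite generating set of $F$ there is $x\in D$ with $x^{\psi(f)}=x^{\varphi(f)}\in D$. So $F$ fixes $\Delta$, a contradiction.

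Since $\varphi([t_i,t_{i'}])=1$, it follows that $\psi(F)$ has a nonidentity element moving at most $b_0$ points, and that $b\leq b_0$.

\emph{Step 2: all but $O(p)$ points of $V_p$ lie in blocks contained in $V_p$.} Only $O(1)$ blocks meet a copy of $V_{p_0}$ or $B_1$. Suppose a block contains $x\in V_p$ and $x'\in B_m$. At most $p\beta(t)$ points of $V_p$ are moved by $\psi(t)^p$. If $x$ is not one of them, then $\psi(t)^p$ preserves the block, so the $\psi(t)$-cycle through $x'$ has length at most $pb_0$. It is therefore not a $\varphi(t)$-cycle, and contains a point where $\varphi(t)$ and $\psi(t)$ differ. This leaves at most $pb_0\beta(t)$ choices for $x'$, as required.

\emph{Step 3: $b=1$.} Suppose $b\geq2$. For $0\neq a\in V_p$, let $D_a$ be the set of $x\in V_p$ such that $x$ and $x+a$ lie in the same block. By Step 2, $\sum_a|D_a|\geq p^\rho-O(p)$. If $x\in D_a$, and $\varphi(t_i)$ agrees with $\psi(t_i)$ at both $x$ and $x+a$, then $x^{\varphi(t_i)}\in D_a$. Hence
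\begin{equation}\label{eq:boundary}
\sum_i\sum_a|D_a^{\varphi(t_i)}\setminus D_a|\leq2b_0\sum_i\beta(t_i)=O(1).
\end{equation}
As $p>b_0$, no $D_a$ contains a whole line $x+\la a\ra$. So $|V_p\setminus D_a|\geq p^{\rho-1}\geq p^2$, and (ii) gives $|D_a|=O(p)$. Every nonempty $D_a$ is a proper subset of $V_p$, and so contributes to (\ref{eq:boundary}). Thus only $O(1)$ of them are nonempty and $\sum_a|D_a|=O(p)$, a contradiction.

So $\psi(F)$ is primitive. By a theorem of Jordan \cite[Section 3.3]{DM}, a primitive group with a nonidentity element moving at most $b_0$ points contains the alternating group once its degree is large in terms of $b_0$. Hence $\psi(F)=\Alt(n)$.

For $Y\in\mathcal Y$, take $w$ and $y$ as in Lemma~\ref{lem:P}(b). Then $\psi(w)$ fixes at least $m-\beta(w)$ points. On the other hand $\psi(w^y)$ fixes at most $n-hm+\beta(w^y)$ points, a number bounded independently of $n$. So the two permutations are not conjugate in $\Sym(n)$, proving (a). Finally, $F$ has finitely many short elements $f$ and none lies in $P$. Each $\psi(f)$ therefore moves at least $hm-\beta(f)>0$ points, proving (b).
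\end{proof}

\section{Subsets of simple groups}\label{sec:subsets}

Let $T$ be a finite nonabelian simple group. For $a\in T$ and $\alpha\in\Aut(T)$, call the permutation $g\mapsto ag^\alpha$ of $T$ \emph{affine}, and the permutation $g\mapsto a(g^\alpha)^{-1}$ \emph{anti-affine}. Together these form a group, in which the affine maps have index two. Write $\Stab(X)$ for the setwise stabiliser of $X\subseteq T$ in this group.

The elements $x^{-1}y$ with $x,y\in X$ are the \emph{differences} of $X$. Maps of both kinds preserve the order of each difference, and preserve up to an automorphism of $T$ the subgroup generated by the differences. If this subgroup is $T$, then only the identity among affine maps fixes $X$ pointwise.

\begin{definition}
A subset $X$ of $T$ is \emph{chiral} if its differences generate $T$, and $\Stab(X)$ is either trivial or generated by an affine map inducing a transposition on $X$.
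\end{definition}

\begin{proposition}\label{prop:chiral}
If $T\cong\PSL(2,q)$ for some $q$, then $T$ has a chiral subset of size $4$. Otherwise $T$ has a chiral subset of size $3$.
\end{proposition}

This follows from Lemmas~\ref{lem:most}, \ref{lem:singer} and~\ref{lem:psl2}. Call $\{1,x,y\}$, and each of its left translates, \emph{irreversible} if $T=\la x,y\ra$ and no automorphism inverts both $x$ and $y$. The stabiliser of an irreversible triple acts faithfully on it. The property is unchanged if $x$ is replaced by $x^{-1}$ or $y$ by $xy$. For example, if $\alpha$ inverts $x$ and $xy$, then $\alpha$ followed by conjugation by $x$ inverts $x$ and $y$. We use two further remarks about an irreversible triple $X=\{1,x,y\}$.

\begin{itemize}
\item[(R1)] If an anti-affine map fixes $1$ and interchanges $x$ and $y$, then its composite with inversion is an automorphism interchanging $x^{-1}$ and $y$. So $\{1,x^{-1},y\}$ is chiral or has stabiliser $S_3$.
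\item[(R2)] An element of order $3$ in $\Stab(X)$ is affine. So if there is one, some automorphism satisfies $x\mapsto x^{-1}y$, $y\mapsto x^{-1}$. Its inverse satisfies $x\mapsto y^{-1}$, $y\mapsto y^{-1}x$.
\end{itemize}

\begin{lemma}\label{lem:most}
If $T$ is not $A_7$, $\PSL(2,q)$, $\PSL(3,q)$ or $\PSU(3,q)$, then $T$ has a chiral triple.
\end{lemma}
\begin{proof}
By \cite[Theorem 1.1]{LL}, we have $T=\la x,t\ra$ with $t$ an involution, such that no involutory automorphism inverts $x$ and fixes $t$. Any automorphism doing so would be an involution, so $X=\{1,t,x\}$ is irreversible. As $T$ is not dihedral, neither $x$ nor $tx$ is an involution, and so $\Stab(X)$ fixes $x$.

Suppose $X$ is not chiral. Then an anti-affine map fixes $x$ and interchanges $1$ and $t$. Put $y=x^{-1}t$. By (R1) applied to $x^{-1}X=\{1,x^{-1},y\}$, the triple $\{1,x,y\}$ is chiral or has stabiliser $S_3$. In the latter case, apply the automorphisms in (R2) to $t=xy$. We find that $x^{-1}yx^{-1}$ and $y^{-2}x$ are involutions. They are conjugate to $x^{-3}t$ and $y^{-3}t$, so $t$ inverts $x^3$ and $y^3$. Then $\la x^3\ra$ and $\la y^3\ra$ are normal in $T$. Hence $x^3=y^3=(xy)^2=1$ and $T$ is a quotient of $A_4$, a contradiction.
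\end{proof}

The count that opens the next proof follows Jones \cite{Jones} and Lucchini and Spiga \cite{LS}.

\begin{lemma}\label{lem:singer}
If $T$ is $A_7$, or is $\PSL(3,q)$ or $\PSU(3,q)$ with $q\geq3$, then $T$ has a chiral triple.
\end{lemma}
\begin{proof}
For $A_7$, let $x$ have order $\nu=7$ and put $\delta=1$. Otherwise let $x$ generate a Singer subgroup, of order $\nu=(q^2+\epsilon q+1)/\delta$, where $\delta=\gcd(3,q-\epsilon)$, and $\epsilon=1$ for $\PSL$ and $\epsilon=-1$ for $\PSU$. Thus $\nu\geq7$ is coprime to $6$. We use the following standard facts; see \cite{Atlas}, \cite[Tables 8.3--8.6]{BHR} and \cite[Sections 4.5 and 4.9]{GLS}.
\begin{itemize}
\item $\C_T(x)=\la x\ra$. The group $C=\C_{\Aut(T)}(x)$ has order $\delta\nu$, except that $|C|=42$ for $\PSL(3,4)$.
\item $x$ lies in at most three maximal subgroups of $T$, each of index at least $15$.
\item If $T\neq A_7,\PSL(3,4)$, then the automorphisms inverting $x$ lie in the coset of the inner-diagonal group that contains the involutory graph automorphisms. This coset contains $\delta|T|/(q^3-q)$ involutions.
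\end{itemize}

An involution $\alpha\in\Aut(T)$ inverts $y\in T$ exactly when $(y\alpha)^2=1$. We bound the number of $y$ inverted by an involution that also inverts $x$. For $A_7$ it is at most $7\cdot126$, as $S_7$ has $126$ odd involutions. For $\PSL(3,4)$ it is at most $42\cdot336$, as each coset of $T$ in $\Aut(T)$ has at most $336$ elements of square $1$ \cite{Atlas}. In the other cases each coset of $T$ contains at most $\nu$ automorphisms inverting $x$, so the number is at most $\nu\delta|T|/(q^3-q)\leq13|T|/24$. In all cases it is at most $7|T|/10$. At most $|T|/5$ elements fail to generate $T$ with $x$. So $\{1,x,y\}$ is irreversible for some $y$, and then so is every
\[
X_i=\{x^i,x^{i+1},y\}\qquad(i\in\Z/\nu\Z).
\]

We claim that \emph{no affine or anti-affine map fixes $y$ and acts on $\la x\ra$ by $x^j\mapsto x^{j+m}$ with $x^m\neq1$}. Otherwise its square is $g\mapsto x^{2m}g^\gamma$, with $\gamma\in C$ and $y^\gamma=x^{-2m}y\neq y$. Then $\gamma^\nu$ fixes $x$ and $y$, so $\gamma^\nu=1$. As $|C:\la x\ra|$ is coprime to $\nu$, the automorphism $\gamma$ is conjugation by some $x^l\neq1$. Now $yx^ly^{-1}=x^{l-2m}\in\la x\ra$, so $\la x^l\ra\lhd T$, a contradiction.

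An element of $\Stab(X_i)$ interchanging $x^i$ and $x^{i+1}$ acts on $\la x\ra$ by $x^j\mapsto x^{2i+1-j}$. By the claim, such an element exists for at most one $i$. Multiplying $y$ on the left by a power of $x$, we may assume that it exists for none of $i=-2,-1,0,1$. In particular none of these four triples has stabiliser $S_3$.

Suppose that none of the four is chiral, and let $i\in\{-1,0\}$. Then $\Stab(X_i)$ is generated by a $3$-cycle, or by an anti-affine transposition fixing $x^i$ or $x^{i+1}$. In the second case, translate the fixed point to $1$. Then (R1) shows that $X_{i-1}$ or $X_{i+1}$ is chiral or has stabiliser $S_3$, which is false.

So (R2) applies to both $\{1,x,y\}$ and $\{1,x^{-1},y\}$. It gives automorphisms with $(x,y)\mapsto(y^{-1},y^{-1}x)$ and $(x^{-1},y)\mapsto(xy,x)$. Their product $\alpha$, in this order, satisfies $x^\alpha=x^{-1}$ and $y^\alpha=(xyx)^{-1}$. But then $g\mapsto x^{-1}(g^\alpha)^{-1}x^{-1}$ fixes $y$ and sends $x^j$ to $x^{j-2}$, contrary to the claim.
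\end{proof}

\begin{lemma}\label{lem:psl2}
The group $T=\PSL(2,q)$, $q\geq4$, has a chiral subset of size $4$.
\end{lemma}
\begin{proof}
First let $q=p^f\notin\{4,5,9\}$. Let $B=V\rtimes\la h\ra$ be a Borel subgroup, with $|V|=q$, and let $1\neq w\in V$. Then $B=\la w,h\ra$, since every field element is a sum of two squares. The element $w$ lies in no other Borel subgroup. The elements $h$ and $w^{-1}h$ each lie in one other, say $B_1$ and $B_2$. As $|T:B|>3$, we may choose $y\notin B\cup B_1\cup wB_2$.

Put $X=\{1,w,h,y\}$. Its differences generate $T$, as $B$ is maximal. Moreover $\{1,w,h\}$ is the only triple in $X$ whose differences lie in a Borel subgroup, so $\Stab(X)$ fixes $y$. Since $w$ has order $p$, while $h$ and $w^{-1}h$ have order prime to $p$, it also fixes $h$.

Suppose that $g\mapsto a(g^\alpha)^{-1}$ lies in $\Stab(X)$. Then $a\in\{1,w\}$, $w^\alpha=w^{\pm1}$ and $h^\alpha=h^{-1}a$. So $\alpha$ normalises $B$ and inverts $B/V$. An automorphism normalising $B$ acts on $B/V$ as the $p^i$-th power map for some $0\leq i<f$. Hence $(q-1)/\gcd(2,q-1)\leq q/p+1$, which forces $q\in\{4,5,9\}$. So $X$ is chiral.

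It remains to treat $A_5$ and $A_6$. Let $s=(1\,2)(3\,4)$ and $s'=(1\,3)(2\,5)$. Let $x=(1\,3\,5)$ for $A_5$ and $x=(1\,5\,6)$ for $A_6$. The differences $s,s',ss',x,sx,s'x$ of $X=\{1,s,s',x\}$ have orders $2,2,5,3,5,3$ and $2,2,5,3,4,5$ respectively. So they generate $T$, and $\Stab(X)$ fixes $X$ pointwise. An anti-affine element of $\Stab(X)$ would give an automorphism centralising $s$ and $s'$ and inverting the $3$-cycle $x$. It preserves the class of $3$-cycles, so lies in $S_5$ or $S_6$. There $\la s,s'\ra$ has trivial centraliser, a contradiction. So $\Stab(X)=1$.
\end{proof}

\section{The two families of graphs}

Both families are instances of the following lemma.

\begin{lemma}\label{lem:general}
Let $\cG\leq\Aut(\cT)$ be $2$-arc transitive with finite vertex stabilisers. Let $K\lhd\cG$ have the two halves of $\cT$ as its orbits, and let $J\lhd K$ be such that $T=K/J$ is a finite nonabelian simple group with $|T|>|K_v|$. Put $F=\N_\cG(J)$ and let $N$ be the core of $J$ in $\cG$. Assume that $F\leq\cG^+$, that the core of $F$ in $\cG$ is $K$, and that $N$ has no short elements.

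Then $(\cT/N,\cG/N)$ is split. The unique minimal normal subgroup of $\cG/N$ is $M=K/N\cong T^{2k}$, where $k=|\cG^+:F|$, and $F/N$ is the normaliser of a simple direct factor of $M$.
\end{lemma}
\begin{proof}
The subgroup $K$ has finite index since $\cG^+=K\cG_v$. The $2k$ conjugates of $J$ are distinct normal subgroups of $K$ with quotient $T$, so $M\cong T^{2k}$. Thus $\cT/N$ is a finite connected bipartite graph on which $G=\cG/N$ is $2$-arc transitive. The group $G$ permutes the factors of $M$ as $\cG$ permutes the cosets of $F$, so transitively and with kernel $M$. Hence $\C_G(M)=1$ and $M$ is the unique minimal normal subgroup. It follows that $G$ is biquasiprimitive.

As $F\leq\cG^+$, the group $G^+$ has two orbits on the factors, and so has a normal subgroup $R\cong T^k$. Each half has $|T|^{2k}/|K_v|>|R|$ vertices, and $|R|>|M_v|$. So $R$ is nontrivial and intransitive on each half.
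\end{proof}

\begin{construction}\label{cons:alt}
Let $\cG$ be the lift of a $2$-arc transitive group of automorphisms of a finite connected graph of valency $d\geq3$. Let $F$ be a subgroup of finite index $k$ in $\cG^+$ whose core $K$ in $\cG$ has two orbits on vertices; for example $F=\cG^+$. Let $Q=\cG/K$, acting on the $2k$ cosets of $F$. For large $n$, take $\psi$ from Proposition~\ref{prop:alt} with $c=\max\{c(d),2k\}$. Let $J=K\cap\ker\psi$, let $N$ be its core in $\cG$, and define $\Ga(F,n)=\cT/N$ and $G=\cG/N$.
\end{construction}

\begin{proposition}\label{prop:altsplit}
For large $n$, the pair $(\Ga(F,n),G)$ is split and $G\cong\Alt(n)\Wr Q$. Moreover, if $F\leq Y\leq\Aut(\cT)$, where $|Y:F|\leq c$ and $Y$ normalises both $K$ and $J$, then $Y=F$.
\end{proposition}
\begin{proof}
The group $\psi(K)$ is normal of bounded index in $\Alt(n)$, so $\psi$ identifies $K/J$ with $\Alt(n)$. A group $Y$ as in the statement acts on $K/J$ by conjugation. This gives a homomorphism $Y\to\Aut(\Alt(n))=\Sym(n)$ extending $\psi$, so $Y=F$ by Proposition~\ref{prop:alt}(a).

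In particular $\N_\cG(J)=F$, since $2k\leq c$. By Proposition~\ref{prop:alt}(b), Lemma~\ref{lem:general} applies. The homomorphism $\cG\to\Alt(n)\Wr Q$ induced from $\psi$ has kernel $N$, and it is onto by comparing orders.
\end{proof}

For the second family, view $\cT$ as the Cayley graph of $W=\la r_1,\dots,r_d\mid r_1^2,\dots,r_d^2\ra$, and let $S_d$ permute the generators. Then $\cG_d=W\rtimes S_d$ is $2$-arc transitive on $\cT$ with vertex stabiliser $S_d$. The subgroup $W^+$ of words of even length is regular on both halves and is freely generated by $r_1r_2,\dots,r_1r_d$. Also $\cG_d/W^+\cong C_2\times S_d$, and $r_1$ inverts each of these free generators.

\begin{construction}\label{cons:simple}
Let $T$ be a finite nonabelian simple group with a chiral subset $X$ of size $3$ or $4$, and let $d\geq|X|$. Form a sequence $t_1,\dots,t_d$ by listing $X$ and then repeating the first entry as often as necessary. Let $J$ be the kernel of the epimorphism $\theta:W^+\to T$ given by $\theta(r_ir_j)=t_i^{-1}t_j$. Let $N$ be the core of $J$ in $\cG_d$, and define $\Ga(T,X,d)=\cT/N$ and $G=\cG_d/N$.
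\end{construction}

\begin{proposition}\label{prop:simplesplit}
The pair $(\Ga(T,X,d),G)$ is split, with $G_v\cong S_d$. The unique minimal normal subgroup $M\cong T^{2k}$ of $G$ is regular on both halves, and $k\geq6$ if $d\in\{4,5\}$.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{lem:general} with $K=W^+$. Suppose $r_1^\epsilon\pi$ normalises $J$, where $\epsilon\in\{0,1\}$ and $\pi\in S_d$, and let $\alpha$ be the automorphism it induces on $T$. Evaluating at $r_1r_i$ gives
\[
t_{i^\pi}=t_{1^\pi}\bigl((t_1^{-1}t_i)^\alpha\bigr)^{(-1)^\epsilon}\qquad(1\leq i\leq d).
\]
So $t_i\mapsto t_{i^\pi}$ is induced by an element of $\Stab(X)$, which is anti-affine if $\epsilon=1$. As $X$ is chiral, $\epsilon=0$. Hence $\N_{\cG_d}(J)=W^+D\leq\cG_d^+$ for some $D\leq S_d$.

If $d=|X|$, then $D$ is trivial or generated by a transposition. If $d>|X|$, then $D$ preserves the set of positions of the repeated entry, so $D\leq S_{d-|X|+1}\times S_{|X|-1}$. In both cases $D$ is intransitive, and hence core-free in $S_d$. Also $k=|S_d:D|\geq6$ for $d=4,5$.

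Finally, the short elements of $W^+$ are conjugate to elements $r_ir_j$ with $i\neq j$. These are all conjugate in $\cG_d$ and generate $W^+$, so none lies in $N$.
\end{proof}

\section{Automorphism groups}

\begin{proposition}\label{prop:autalt}
In Construction~\ref{cons:alt}, $\Aut(\Ga(F,n))=G$ for all sufficiently large $n$.
\end{proposition}
\begin{proof}
Let $A$ be the full automorphism group and $\cA$ its lift. By Theorem~\ref{thm:stab}(a), $|A:G|=|A_v:G_v|\leq c$. So for large $n$ the core of $G$ in $A$ is nontrivial, and $M=K/N$ is normal in $A$ by Lemma~\ref{lem:easy}(b). Both $\cG$ and $\cA$ are transitive on the $2k$ maximal normal subgroups of $M$, one of which is $J/N$. Hence $Y=\N_\cA(J)$ satisfies $|Y:F|=|A:G|\leq c$. By Proposition~\ref{prop:altsplit}, $Y=F$, and so $A=G$.
\end{proof}

\begin{proposition}\label{prop:autsimple}
In Construction~\ref{cons:simple}, $\Aut(\Ga(T,X,d))=G$.
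\end{proposition}
\begin{proof}
Write $\Ga=\Ga(T,X,d)$ and $A=\Aut(\Ga)$. Note that $G_v$ induces $S_d$ on $\Ga(v)$.

Suppose first that $d\geq6$, and let $w\in\Ga(v)$. By Theorem~\ref{thm:stab}(b), $A_{uv}^{[1]}$ is a $p$-group, and $A_{uv}^{[1]}\lhd A_v^{[1]}\lhd A_{vw}$. Its image on $\Ga(w)\setminus\{v\}$ is a subnormal $p$-subgroup of $S_{d-1}$, so is trivial. Thus $A_{uv}^{[1]}\leq A_{vw}^{[1]}$, and connectivity gives $A_{uv}^{[1]}=1$.

So $A_v^{[1]}$ acts faithfully on $\Ga(u)\setminus\{v\}$ as a normal subgroup of $S_{d-1}$. Therefore $|\Aut(A_v^{[1]})|\leq2(d-1)!<d!/2$, and the simple group $G_v'\cong\Alt(d)$ centralises $A_v^{[1]}$. Its subgroup $G_{uv}'$ induces $\Alt(d-1)$ on $\Ga(u)\setminus\{v\}$, and this has trivial centraliser in $S_{d-1}$. Hence $A_v^{[1]}=1$ and $A=G$.

Now let $d\leq5$, and suppose that $G$ is a maximal subgroup of some $Y\leq A$. By Lemma~\ref{lem:easy}(a), $\N_A(M)=G$, so $G$ is core-free in $Y$ by Lemma~\ref{lem:easy}(b). Thus $Y$ is a primitive group of degree $m=|Y:G|$ with point stabiliser $G$. By Theorem~\ref{thm:stab}(c), $m\leq8$ if $d=3$, and $m\leq486$ if $d=4,5$. The case $d=3$ is impossible, because $|T|^2$ is divisible by the square of a prime at least $5$.

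For $d=4,5$, the group $G$ has at least $12$ nonabelian composition factors, and $|G|\geq48\cdot60^{12}>486^8$. By a theorem of Mar\'oti \cite[Theorem 1.1]{Maroti}, one of the following holds:
\begin{itemize}
\item[(i)] $|Y|<m^{1+\lfloor\log_2m\rfloor}$;
\item[(ii)] $Y$ is a $4$-transitive Mathieu group;
\item[(iii)] $\Alt(a)^r\leq Y\leq S_a\Wr S_r$, in product action of degree $\binom ab^r$ on $r$-tuples of $b$-subsets.
\end{itemize}
In (i) and (ii) we have $|G|<486^8$. In (iii) with $a\geq5$ we have $r\leq3$, and a point stabiliser has at most $6$ nonabelian composition factors. In (iii) with $a\leq4$ we have $r\leq8$, and a point stabiliser has at most one. Each case is a contradiction, so $A=G$.
\end{proof}

\section{Cubic graphs and the group $\PSL(2,q)$}

The following lemma goes back to Macbeath \cite{Macbeath}.

\begin{lemma}\label{lem:macbeath}
Let $x,y$ generate $\PSL(2,q)$, where $q\geq4$. Then some automorphism inverts both $x$ and $y$. If both have order $3$, then some automorphism interchanges them.
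\end{lemma}
\begin{proof}
An absolutely irreducible pair $(x,y)$ in ${\sf SL}(2,q)$ is determined up to ${\sf GL}(2,q)$-conjugacy by the traces of $x$, $y$ and $xy$. These are unchanged when both matrices are inverted. Elements of order $3$ have preimages of trace $-1$, and then the three traces are also unchanged by interchanging the matrices.
\end{proof}

\begin{proposition}\label{prop:none}
There is no split cubic graph whose automorphism group has as its socle a power of $T=\PSL(2,q)$, where $q\geq 4$.
\end{proposition}
\begin{proof}
Suppose $\Ga=\cT/N$ is such a graph. Let $G=\Aut(\Ga)$, with lift $\cG=\N_{\Aut(\cT)}(N)$, and let $M\cong T^{2k}$ be as in Lemma~\ref{lem:socle}. In each case below we choose $L\lhd\cG$ with image $M$ in $G$, and let $J_1,\dots,J_{2k}$ be the kernels of the projections $L\to T$. It suffices to find
\begin{center}
$\theta\in\Aut(\cT)$ that interchanges the halves and normalises $\cG$, $L$ and every $J_i$.
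\end{center}
Indeed such a $\theta$ normalises $\bigcap J_i=L\cap N$. Since $\C_G(M)=1$, the centraliser of $L/(L\cap N)$ in $\cG$ is $N$, so $\theta$ normalises $N$. Then $\theta\in\cG\setminus\cG^+$ normalises every simple factor of $M$, contrary to Lemma~\ref{lem:socle}.

\emph{Case 1: $M_v=1$.} Let $L$ be the lift of $M$. Its three orbits on edges form a proper edge-colouring of $\cT$, and $\cG$ permutes the colours. This identifies $L$ with $W^+$ and $\cG$ with a subgroup of $\cG_3$. By $2$-arc transitivity, $\cG=\cG_3$. The element $\theta=r_1$ inverts both free generators of $W^+$, so it normalises each $J_i$ by Lemma~\ref{lem:macbeath}.

From now on $M_v\neq1$. By connectivity $M_v$ is nontrivial on $\Ga(v)$, and hence transitive there. So $M_v$ contains $O^2(G_v)$, the subgroup generated by the elements of odd order. Put
\[
L=\la O^2(\cG_u),O^2(\cG_v)\ra.
\]
This group is edge-transitive and is normalised by the setwise stabiliser $\cG_e$, which is a $2$-group. So $\cG=L\cG_e$, and $L$ is normal of $2$-power index. Its image in $G$ lies in $M$, and therefore equals $M$. Also $\C_{\Aut(\cT)}(L)=1$, since each vertex is the only vertex fixed by some subgroup of $L$.

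We use the following standard fact \cite{Serre}. Suppose $L=\la L_u,L_v\ra$, where $L_u\leq\cG_u$ and $L_v\leq\cG_v$ are transitive on the neighbours of $u$ and $v$ and meet $\cG_{uv}$ in the same subgroup $D$. Then $L=L_u*_DL_v$, and $\cT$ is the tree of this amalgamated product. So each automorphism of $L$ preserving $\{L_u,L_v\}$ is induced by an automorphism of $\cT$ preserving $e$.

\emph{Case 2: $M_v\neq1$, and $G_v$ is $S_3$ or $S_3\times C_2$.} Here $L=\la x\ra*\la y\ra$ with $x,y$ of order $3$. The stabiliser of $e$ in $\N_{\Aut(\cT)}(L)$ is dihedral of order $8$, acting faithfully on $\{x^{\pm1},y^{\pm1}\}$. It contains $\cG_e$ with index at most $2$, so it normalises $\cG=L\cG_e$. Let $\theta$ be its element interchanging $x$ and $y$. By Lemma~\ref{lem:macbeath}, $\theta$ normalises each $J_i$.

\emph{Case 3: $M_v\neq1$, and $G_v$ is $S_4$ or $S_4\times C_2$.} Let $E_v$ be the four-group in $O^2(\cG_v)\cong A_4$, and define $E_u$ likewise. Both are normal in $\cG_{uv}$ and contain its derived group, which has order $2$. Their centralisers in $\cG_{uv}$ are the abelian groups $O_2(\cG_v)$ and $O_2(\cG_u)$. These two groups are distinct, as otherwise they would be normal in $\la\cG_u,\cG_v\ra$ and fix every vertex. It follows that $E_u$ and $E_v$ do not commute, so $D=E_uE_v$ is dihedral of order $8$. Hence $L_u=O^2(\cG_u)D$ and $L_v=O^2(\cG_v)D$ are isomorphic to $S_4$, and $L=L_u*_DL_v$.

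Let $\varphi:L\to T$ be the projection with kernel $J_1$. The normal closure of $E_v$ in $L_u$ is $L_u$, and symmetrically, so each of $E_u$ and $E_v$ has normal closure $L$ in $L$. Hence $\varphi$ is injective on $L_u$ and $L_v$, and so $q$ is odd. The Sylow $2$-subgroups of $\PGL(2,q)$ are dihedral and twice as large as those of $T$. So some involution $j\in\PGL(2,q)$ normalises $\varphi(D)$ and interchanges $\varphi(E_u)$ and $\varphi(E_v)$. It interchanges their normalisers in $\PGL(2,q)$, which are $\varphi(L_u)$ and $\varphi(L_v)$.

Pulling back, we get isomorphisms $L_u\to L_v$ and $L_v\to L_u$ that agree on $D$. They define an automorphism of $L$, induced by some $\theta\in\Aut(\cT)$ reversing $e$, such that $\varphi(g^\theta)=\varphi(g)^j$ for all $g\in L$. Thus $\theta$ normalises $L$ and $J_1$.

Let $\cA=\N_{\Aut(\cT)}(L)$. Since $S_4$ has trivial centre and no outer automorphisms, $\cA_v=L_v\times Z$ with $Z=\C_{\cA_v}(L_v)$. The group $Z$ fixes $u$, the only neighbour of $v$ fixed by $D$. It acts faithfully on $L_u$, because $L$ has trivial centraliser, and it centralises $D$. So $|Z|\leq2$. Hence $|\cA:L|\leq4$ and $\cA/L$ is abelian. Therefore $\theta$ normalises $\cG$ and every $\cG$-conjugate $J_i$ of $J_1$.

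By Theorem~\ref{thm:stab}(c) there are no other cases.
\end{proof}

\section{Proofs of the main theorems}

We first determine the possible actions on the simple factors of the socle.

\begin{theorem}\label{thm:top}
Let $\cG$ be the lift of a $2$-arc transitive group of automorphisms of a finite connected graph of valency $d\geq3$, and let $F$ be a subgroup of finite index. The following are equivalent.
\begin{itemize}
\item[(a)] There is a split graph whose automorphism group has lift $\cG$, such that $F$ is the lift of the normaliser of a simple factor of the socle.
\item[(b)] $F\leq\cG^+$, and the core of $F$ in $\cG$ has two orbits on vertices.
\end{itemize}
If they hold, then for all large $n$ the automorphism group in {\rm(a)} may be taken to be $\Alt(n)\Wr Q$, where $Q$ is the group induced by $\cG$ on the cosets of $F$. In particular, for each $k\geq1$ there are split graphs whose automorphism groups have socles with exactly $2k$ simple factors.
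\end{theorem}
\begin{proof}
In (a), the core of $F$ contains the lift of the socle, so (b) follows from Lemma~\ref{lem:socle}. The converse, with the stated group, follows from Lemma~\ref{lem:general} and Propositions~\ref{prop:altsplit} and~\ref{prop:autalt}. For the last assertion take $\cG=\cG_d$, which is the lift of the automorphism group of the $d$-cube, and $F=W^+D$. The choices $D=S_d$, $\Alt(d)$ and $S_{d-1}$ give $k=1$, $2$ and $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amalgam} and Corollary~\ref{cor:ds}]
Apply Theorem~\ref{thm:top} to the lift $\cG$ of $H$, with $F=\cG^+$. Then $Q=C_2$ and $G^+$ is the socle. The groups $G$ and $H$ have the same lift, so they have the same amalgam and are $s$-arc transitive for the same values of $s$.

For the corollary take $H=\Aut(\Sigma)$; distinct values of $n$ give non-isomorphic graphs. The pairs $(d,s)$ listed are realised by $K_{d+1}$, by $K_{d,d}$, and by the incidence graphs of the Desarguesian projective planes, the symplectic quadrangles in characteristic $2$ and the split Cayley hexagons in characteristic $3$.
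\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
The conditions are necessary by Lemma~\ref{lem:socle} and Proposition~\ref{prop:none}. If they hold, then Proposition~\ref{prop:chiral} gives a chiral subset $X$ of $T$ of size $3$ or $4$ with $|X|\leq d$. By Propositions~\ref{prop:simplesplit} and~\ref{prop:autsimple}, the graph $\Ga(T,X,d)$ is split and its automorphism group has socle a power of $T$.
\end{proof}

Theorem~\ref{thm:simple} cannot be strengthened to give infinitely many graphs for a fixed pair $(d,T)$. Indeed $G^+=MG_v$ implies $k\leq|G_v|\leq c(d)$, so such a graph has at most $2|T|^{2c(d)}$ vertices.

\end{document}
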